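\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title[Leading power operations and the Witt filtration]
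{Leading power operations and trace detection of the Witt filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taccani has shown that the Witt filtration $\{I_d\}$ of a Lubin--Tate ring is determined by the $p$-divisibility of traces over finite subgroups, and has deduced a geometric recursion $I_{d+1}=pI_d+J_{d,z}$. We give a short direct proof, for all primes, finite heights and perfect residue fields. The traces are values of Witt polynomials. Duality, applied to the first power operation that is nonzero at the closed point, makes one term of the polynomial dominate. No norm or length is computed, and no structure theorem for the Witt filtration is assumed. The same polynomials give a short inductive proof of Taccani's diagonal form for the universal trace pairing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

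Fix a perfect field $k$ of characteristic $p$ and a commutative formal group $\Gamma/k$ of dimension one and height $1\leq n<\infty$. Put $W=W(k)$, and let
\[
 \cO\simeq W[[u_1,\ldots,u_{n-1}]]
\]
be the deformation ring of $\Gamma$, with maximal ideal $\fm$. The Morava $E$-theory of $\Gamma$ has total power operations $P_m:\cO\to R_m:=E^0B\Sigma_m$. The \emph{Witt filtration} of \cite{BSY,RezkWitt} consists of the ideals
\begin{equation}\label{eq:def}
 I_a=\{x\in\cO:P_m(x)\in\fm R_m\text{ for }0<m<p^a\}\qquad(a\geq0).
\end{equation}
Rezk asked whether they have a purely geometric description. Taccani \cite{Taccani} found one, and our purpose is to give a simpler proof of his theorem.

To state it, write $\cO_d$ for the ring classifying a deformation of $\Gamma$ together with a subgroup of order $p^d$. The deformation and its quotient by the subgroup are classified by maps $s_d,t_d:\cO\to\cO_d$. Through $s_d$, the ring $\cO_d$ is free over $\cO$, and its rank $r_d$ is the number of subgroups of order $p^d$ in $(\mathbf Q_p/\mathbf Z_p)^n$. It contains an Euler class $e_d$, recalled in Section~\ref{sec:power}. By a \emph{lift} we mean a continuous local $W$-algebra map $z:\cO\to W$. For a lift $z$, set
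\[
 M_{d,z}=\cO_d\otimes_{s_d,\cO,z}W,\qquad
 e_{d,z}=e_d\otimes1,
\]
and define
\[
 \tau_{d,z}(x)=t_d(x)\otimes1,\qquad
 J_{d,z}=\ker\tau_{d,z},\qquad
 \Theta_{d,z}=\Tr_{M_{d,z}/W}\circ\,\tau_{d,z}.
\]

\begin{maintheorem}[Taccani]\label{thm:A}
Let $d\geq0$ and let $z$ be any lift. Then
\begin{equation}\label{eq:A}
 I_a=\{x\in\cO:\Theta_{d,z}(xy)\in p^aW\text{ for all }y\in\cO\}
 \qquad(0\leq a\leq d+1),
\end{equation}
and $\tau_{d,z}$ descends to an isomorphism of rings
\begin{equation}\label{eq:A2}
 \cO/I_{d+1}\xrightarrow{\ \sim\ }M_{d,z}/(pe_{d,z}).
\end{equation}
\end{maintheorem}

\begin{maincorollary}[Taccani]\label{cor:B}
The identity $I_{d+1}=pI_d+J_{d,z}$ holds for all $d\geq0$ and all lifts $z$. Starting from $I_0=\cO$, it therefore constructs the filtration, with a free choice of lift at each step.
\end{maincorollary}

The proof rests on one formula. Ganter's exponential relation writes the trace as a Witt polynomial,
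\[
 \Theta_{d,z}(xy)=\sum_{i=0}^dp^i\,z\bigl(w_{p^i}(xy)\bigr)^{p^{d-i}},
\]
where $w_m(xy)\in\cO$ is, up to lower terms, the pairing of $P_m(x)$ with $P_m(y)$ under Strickland's duality. Suppose that $x\in I_a\setminus I_{a+1}$ with $a\leq d$. The terms with $i<a$ are then divisible by $p^{d+1}$. Modulo $\fm$, the first nonzero power operation of $x$ annihilates all transfers, so it defines a nonzero functional on the closed fibre of $\cO_a$. Every element of this fibre has the form $t_a(y)$. Hence $w_{p^a}(xy)$ is a unit for some $y$, and then $\Theta_{d,z}(xy)$ has valuation exactly $a$.

Witt polynomials also satisfy Dwork's congruence, which compares the traces at levels $d$ and $d-1$. This gives a short proof of a second result of \cite{Taccani}. Put $r_{-1}=0$ and $\cO_d^*=\Hom_{\cO}(\cO_d,\cO)$, and define
\[
 \cT_d:\cO_d\longrightarrow\cO_d^*,\qquad \cT_d(b)(b')=\Tr_{\cO_d/\cO}(bb').
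\]

\begin{maintheorem}[Taccani]\label{thm:C}
There are $\cO$-bases of $\cO_d$ and of $\cO_d^*$ in which the matrix of $\cT_d$ is
\[
 D_d=\bigoplus_{j=0}^dp^j\operatorname{id}_{r_j-r_{j-1}}.
\]
In particular $\operatorname{coker}\cT_d\simeq\bigoplus_{j=1}^d(\cO/p^j)^{r_j-r_{j-1}}$.
\end{maintheorem}

\subsection*{Relation to previous work}
Taccani proves the inclusion $\subseteq$ in \eqref{eq:A} by estimating the coefficients of a logarithm, and obtains equality by comparing the lengths of the two rings in \eqref{eq:A2}. One length requires the norm of $e_{d,z}$, which he computes from valuations of torsion points and a count of subgroups. The other requires two theorems of Rezk: the identity $I_{d+1}\cap p\cO=pI_d$ and the identification of $\cO/(p,I_{d+1})$ \cite[Theorem~7.1 and Proposition~8.8]{RezkWitt}. Here Lemma~\ref{lem:leading} and the valuation argument of Theorem~\ref{thm:detect} replace this whole comparison. Rezk's two statements about $\cO$ become consequences, and cofreeness is not used. The results that we quote without proof are collected in Section~\ref{sec:background}; all of them underlie \cite{Taccani} as well. For Theorem~\ref{thm:C}, our induction replaces Taccani's analysis of the ordinary locus by torsors and his lifting of Smith forms.

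The remaining steps are known, and we include their proofs. Proposition~\ref{prop:onto} is due to Rezk modulo $p$ \cite[Proposition~8.1]{RezkWitt} and appears integrally as \cite[Proposition~3.3]{Taccani}. The exponential relation is Ganter's \cite{Ganter}. Barthel, Schlank, Stapleton and Weinstein used symmetric powers to split $W$ off $\cO$ \cite[Section~2.5]{BSSW}, and Rezk identified the ghost components of the resulting Witt vector with traces \cite[Section~11]{RezkWitt}. The idea of deducing trace divisibility from that Witt vector is Taccani's. So are Lemma~\ref{lem:euler} and the way Corollary~\ref{cor:B} is deduced \cite[Proposition~5.2, Corollaries~5.4 and~5.8]{Taccani}. The case $d=1$ of the congruence in Section~\ref{sec:cokernel} is a theorem of Stapleton \cite{Stapleton}.

Taccani also reports independent work of Adepu, Choudhary and Kim \cite{ACK} on geometric descriptions of the filtration. We know that preprint only through his citation and cannot compare methods with it. We do not revisit his results on composition of operations and on subgroup projectors.

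\subsection*{Structure of the article}
After the background of Section~\ref{sec:background}, Sections~\ref{sec:target}--\ref{sec:detect} establish \eqref{eq:A}. Section~\ref{sec:euler} derives \eqref{eq:A2} and Corollary~\ref{cor:B} from it. Section~\ref{sec:cokernel} is needed only for Theorem~\ref{thm:C}.

\section{Background and notation}\label{sec:background}

\subsection{The subgroup algebra and its two maps}

By \cite[Theorem~10.1]{StricklandSubgroups}, pairs consisting of a deformation of $\Gamma$ and a finite locally free subgroup $H$ of rank $p^d$ are classified by a complete local ring $\cO_d$, free of rank $r_d$ over $\cO$ through $s_d$. We use this module structure unless we say otherwise.

The special fibre of $H$ must be the kernel of the relative Frobenius $\Gamma\to\Gamma^{(d)}$, given by $X^{p^d}$. So $\cO_d$ has residue field $k$. The quotient by $H$ is marked as a deformation by requiring the quotient isogeny to reduce to this Frobenius, and $t_d$ is its classifying map. On $W$ we have $t_d=s_d\circ\varphi^d$, where $\varphi$ is the Frobenius automorphism of $W$.

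Put $\Theta_d=\Tr_{\cO_d/\cO}\circ\,t_d:\cO\to\cO$. For each lift $z$ we have
\[
 \Theta_{d,z}=z\circ\Theta_d,\qquad z(\fm)=pW,\qquad
 M_{d,z}/pM_{d,z}=\cO_d/\fm\cO_d.
\]

\subsection{Power operations and the transfer ideal}\label{sec:power}

Let $\res$ and $\tr$ denote restriction and transfer for a subgroup $\Sigma_i\times\Sigma_{m-i}\subseteq\Sigma_m$. They are $\cO$-linear and satisfy the projection formula $f\tr(g)=\tr(\res(f)g)$. The power operations satisfy $P_0(x)=1$ and
\begin{equation}\label{eq:power}
 P_m(xy)=P_m(x)P_m(y),\qquad
 \res P_m(x)=P_i(x)\boxtimes P_{m-i}(x).
\end{equation}
For $m\geq1$, let $\cI_m\subseteq R_m$ be the sum of the images of the transfers with $0<i<m$. Call $f\in R_m$ \emph{primitive} if all its restrictions with $0<i<m$ vanish. Fix a complex orientation of degree zero, and let $c_d\in R_{p^d}$ be the Euler class of the reduced complex permutation representation, so that $c_0=1$.

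\begin{theorem}[Strickland; Ando--Hopkins--Strickland]\label{thm:strickland}
\leavevmode
\begin{enumerate}
\item The ring $R_m$ is local and finite free over $\cO$, and $E^0B(\Sigma_i\times\Sigma_j)=R_i\otimes_{\cO}R_j$.
\item There is an $\cO$-algebra isomorphism $R_{p^d}/\cI_{p^d}\simeq\cO_d$ taking the class of $P_{p^d}(x)$ to $t_d(x)$.
\item The primitive elements of $R_{p^d}$ are the multiples of $c_d$.
\end{enumerate}
\end{theorem}

See \cite[Theorems~1.1, 3.2 and~8.6]{StricklandSymmetric}, and \cite[Proposition~12.12]{AHS} for the assertion about $t_d$. We write $[f]\in\cO_d$ for the class of $f\in R_{p^d}$. By definition $e_d=[c_d]$.

If $m\geq1$ is not a power of $p$, then $\cI_m=R_m$. Indeed, some $\binom mi$ with $0<i<m$ is prime to $p$. The corresponding element $\tr(1)$ has augmentation $\binom mi$, so it is a unit of the local ring $R_m$.

\subsection{Characters and duality}

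Conjugacy classes of homomorphisms $\mathbf Z_p^n\to\Sigma_m$ correspond to isomorphism classes of $\mathbf Z_p^n$-sets $S$ with $m$ elements. Sums and products indexed by such sets run over isomorphism classes.

\begin{theorem}[Hopkins--Kuhn--Ravenel; Strickland]\label{thm:characters}
\leavevmode
\begin{enumerate}
\item There is a faithfully flat $\cO[1/p]$-algebra $C$ such that $C\otimes_{\cO}R_m$ is the algebra of $C$-valued functions on isomorphism classes of $\mathbf Z_p^n$-sets with $m$ elements. In these terms $(\res f)(S',S'')=f(S'\sqcup S'')$, and $(\tr g)(S)$ is the sum of $g(S',S\setminus S')$ over all invariant subsets $S'\subseteq S$ with $i$ elements.
\item There is an $\cO$-linear map $\epsilon_m:R_m\to\cO$ such that the pairing $(f,g)\mapsto\epsilon_m(fg)$ is perfect and
\begin{equation}\label{eq:epsilon}
 \epsilon_m(f)=\sum_{|S|=m}\frac{f(S)}{|\Aut S|}.
\end{equation}
\end{enumerate}
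\end{theorem}

Part (1) is \cite[Theorems~C and~D]{HKR}. In part (2), $\epsilon_m$ is the $K(n)$-local transfer to the trivial group; see \cite[Theorem~8.7, Section~9 and Theorem~10.2]{StricklandDuality}.

The transfer of the indicator function of $(S',S'')$ is a positive integer multiple of the indicator function of $S'\sqcup S''$. Hence $C\otimes\cI_m$ is spanned by the indicator functions of the intransitive sets. It follows that $C\otimes\cO_d$ is the algebra of functions on the transitive sets with $p^d$ elements, and that
\begin{equation}\label{eq:trace}
 \Tr_{\cO_d/\cO}[f]=\sum_{\substack{S\text{ transitive}\\|S|=p^d}}f(S)
 \qquad(f\in R_{p^d}).
\end{equation}
A transitive set $S$ is a finite quotient group of $\mathbf Z_p^n$. So $|S|$ is a power of $p$, and $|\Aut S|=|S|$.

\begin{remark}
Strickland states his results for a particular formal group over a finite field. They pass to any $\Gamma/k$ in the usual way. Over $\bar k$ all formal groups of height $n$ are isomorphic. The extension of deformation rings induced by $k\subseteq\bar k$ is faithfully flat, and it is compatible with the rings $R_m$, restrictions, transfers and Euler classes; compare \cite[Section~3.23]{RezkCongruence}. A change of orientation multiplies $c_d$ by a unit.
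\end{remark}

\section{Surjectivity of the target map}\label{sec:target}

The one geometric fact that we need is an instance of the rigidity of isogenies.

\begin{proposition}\label{prop:onto}
The map $\tau_{d,z}:\cO\to M_{d,z}$ is surjective for all $d$ and $z$. In particular, each element of $\cO_d/\fm\cO_d$ is the class of some $t_d(y)$.
\end{proposition}

\begin{proof}
Since $\tau_{d,z}$ acts on $W$ by an automorphism, it makes $M_{d,z}$ a finite $\cO$-module. By Nakayama's lemma it suffices to show that the Artinian local $k$-algebra
\[
 B=M_{d,z}/\tau_{d,z}(\fm)M_{d,z}=\cO_d/\bigl(s_d(\fm),t_d(\fm)\bigr)
\]
equals $k$. Over $B$ the source and the target are both constant. The universal isogeny is thus a homomorphism $q:\Gamma_B\to\Gamma^{(d)}_B$ reducing to $X^{p^d}$.

Let $g$ be the difference of the homomorphisms $q$ and $X^{p^d}$. Its coefficients lie in the nilpotent maximal ideal of $B$. In characteristic $p$ the series $[p^N](X)$ is divisible by $X^{p^N}$, so $g\circ[p^N]=[p^N]\circ g=0$ for large $N$. As $\Gamma$ has finite height, $[p^N]_\Gamma$ is a nonzero series over $k$. Therefore $g=0$.

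The universal subgroup over $B$ is consequently the Frobenius kernel, which is defined over $k$. Its classifying map, the surjection $\cO_d\to B$, factors through $k\to B$. Hence $B=k$.
\end{proof}

\section{Target traces as Witt polynomials}\label{sec:witt}

Following Ganter, define the \emph{symmetric powers} of $x\in\cO$ by
\[
 h_m(x)=\epsilon_m(P_m(x))\in\cO.
\]

\begin{proposition}\label{prop:witt}
For each $x\in\cO$ there are elements $w_m(x)\in\cO$, $m\geq1$, such that
\begin{align}
 w_m(x)&\equiv h_m(x)\mod\bigl(h_1(x),\ldots,h_{m-1}(x)\bigr),\label{eq:triangular}\\
 \Theta_d(x)&=\sum_{i=0}^dp^i\,w_{p^i}(x)^{p^{d-i}}\qquad(d\geq0).\label{eq:witt}
\end{align}
\end{proposition}

\begin{proof}
Abbreviate $P_{|S|}(x)(S)$ to $x_S$. Suppose that $S$ has $\nu_U$ orbits isomorphic to $U$, for each transitive set $U$. Then $x_S=\prod_Ux_U^{\nu_U}$ by \eqref{eq:power}, and $|\Aut S|=\prod_U\nu_U!\,|U|^{\nu_U}$. So \eqref{eq:epsilon} and \eqref{eq:trace} give Ganter's relation
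\[
 \sum_{m\geq0}h_m(x)T^m
 =\prod_{U\text{ transitive}}\exp\Bigl(\frac{x_UT^{|U|}}{|U|}\Bigr)
 =\exp\Bigl(\sum_{d\geq0}\Theta_d(x)\frac{T^{p^d}}{p^d}\Bigr).
\]
Write the left side as $\prod_{m\geq1}(1-w_m(x)T^m)^{-1}$. This requires $h_m-w_m$ to be a certain integer polynomial in $w_1,\ldots,w_{m-1}$ without constant term. It thus determines $w_m(x)\in\cO$ recursively and gives \eqref{eq:triangular}. Taking logarithms and comparing coefficients of $T^{p^d}$ gives \eqref{eq:witt}.
\end{proof}

\section{Exact detection from the leading power operation}\label{sec:detect}

\begin{lemma}\label{lem:leading}
If $x\in I_a\setminus I_{a+1}$, then $h_{p^a}(xy)$ is a unit for some $y\in\cO$.
\end{lemma}

\begin{proof}
Let $m>0$ be least with $P_m(x)\notin\fm R_m$, so that $p^a\leq m<p^{a+1}$. The pairing of Theorem~\ref{thm:characters}(2) remains perfect modulo $\fm$. Hence the $\cO$-linear map
\[
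 \ell:R_m\longrightarrow k,\qquad \ell(g)=\epsilon_m(P_m(x)g)\bmod\fm,
\]
is nonzero. For $0<i<m$, the restriction $P_i(x)\boxtimes P_{m-i}(x)$ of $P_m(x)$ vanishes modulo $\fm$, by the choice of $m$. The projection formula gives $P_m(x)\cI_m\subseteq\fm R_m$, so $\ell$ vanishes on $\cI_m$.

In particular $\cI_m\neq R_m$. Thus $m$ is a power of $p$, necessarily $p^a$, and $\ell$ is a nonzero functional on $\cO_a/\fm\cO_a$. By Proposition~\ref{prop:onto} it is nonzero on some $t_a(y)=[P_m(y)]$. For this $y$,
\[
 h_m(xy)=\epsilon_m\bigl(P_m(x)P_m(y)\bigr)\notin\fm.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:detect}
Let $0\leq a\leq d+1$, let $z$ be a lift, and let $x\in I_a$. Then $\Theta_{d,z}(xy)\in p^aW$ for all $y\in\cO$. If $a\leq d$ and $x\notin I_{a+1}$, then some $\Theta_{d,z}(xy)$ has valuation exactly $a$. Consequently \eqref{eq:A} holds.
\end{theorem}

\begin{proof}
Let $y\in\cO$ and put $w_m=w_m(xy)$. For $0<m<p^a$, the element $h_m(xy)=\epsilon_m(P_m(x)P_m(y))$ lies in $\fm$ by \eqref{eq:def}. So \eqref{eq:triangular} gives
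\[
 w_m\in\fm\quad(0<m<p^a),\qquad w_{p^a}\equiv h_{p^a}(xy)\pmod\fm.
\]
Apply $z$ to \eqref{eq:witt}. A term with $i<a$ has valuation at least $i+p^{d-i}\geq d+1$. Therefore
\[
 \Theta_{d,z}(xy)\equiv\sum_{i=a}^dp^i\,z(w_{p^i})^{p^{d-i}}\pmod{p^{d+1}},
\]
where the sum is empty if $a=d+1$. This proves the first assertion. For the second, take $y$ from Lemma~\ref{lem:leading}. Then $z(w_{p^a})$ is a unit, so the term $i=a$ has valuation $a$, while everything else is divisible by $p^{a+1}$.

The first assertion is the inclusion $\subseteq$ in \eqref{eq:A}. Conversely, an element $x'\notin I_a$ lies in $I_b\setminus I_{b+1}$ for some $b<a$. Then $b\leq d$, and the second assertion gives $y$ with $\Theta_{d,z}(x'y)\notin p^aW$.
\end{proof}

\begin{remark}[Height two]
The multiplier $y$ is needed, as an example used in \cite{Taccani} shows. In Rezk's model at $p=2$ \cite{RezkHeightTwo}, one has $\cO=\mathbf Z_2[[u]]$. The lift $z(u)=0$ gives $M_{1,z}=\mathbf Z_2[b]/(b^3-2)$ and $\tau_{1,z}(u)=3b$. For $y=1,u,u^2$, the traces $\Theta_{1,z}(uy)$ are $0,0,162$. Only the last one shows that $u\in I_1$ lies outside $I_2$.
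\end{remark}

\section{The Euler quotient and the geometric recursion}\label{sec:euler}

The Euler class enters only through the following description of the dual of $\cO_d$.

\begin{lemma}\label{lem:euler}
For all $d\geq0$ we have $\cT_d(e_d\cO_d)=p^d\cO_d^*$.
\end{lemma}

\begin{proof}
Put $m=p^d$. By perfectness, the functionals on $\cO_d=R_m/\cI_m$ are exactly the maps $[g]\mapsto\epsilon_m(fg)$ with $f\in R_m$ and $\epsilon_m(f\cI_m)=0$. By \eqref{eq:epsilon} and the description of $C\otimes\cI_m$, this condition says that $f$ vanishes on every intransitive set. Equivalently $f$ is primitive, that is, $f\in c_dR_m$. For such $f$, equations \eqref{eq:epsilon} and \eqref{eq:trace} give
\[
 p^d\epsilon_m(fg)=\sum_{\substack{S\text{ transitive}\\|S|=p^d}}f(S)g(S)=\cT_d([f])([g]).
\]
As $f$ runs through $c_dR_m$, its class runs through $e_d\cO_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
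Theorem~\ref{thm:detect} gives \eqref{eq:A}. For \eqref{eq:A2}, drop the subscripts $d,z$ and let $\cT:M\to M^*=\Hom_W(M,W)$ be the base change of $\cT_d$. Lemma~\ref{lem:euler} gives $\cT(peM)=p^{d+1}M^*$. Since $M$ and $M^*$ are free of the same rank, it follows that $\cT$ is injective. Hence $\cT^{-1}(p^{d+1}M^*)=peM$. As $\tau$ is surjective, the case $a=d+1$ of \eqref{eq:A} reads
\[
 x\in I_{d+1}\iff\cT(\tau(x))\in p^{d+1}M^*\iff\tau(x)\in peM.
\]
So $I_{d+1}$ is the kernel of the surjection $\cO\to M/(pe)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Use \eqref{eq:A} with $a=d$ and $a=d+1$, for the same trace $\Theta_{d,z}$. It shows that $J_{d,z}\subseteq I_{d+1}$ and that
\begin{equation}\label{eq:divide}
 px\in I_{d+1}\iff x\in I_d.
\end{equation}
Thus $pI_d+J_{d,z}\subseteq I_{d+1}$. Conversely, let $x\in I_{d+1}$. Then $\tau_{d,z}(x)\in pM_{d,z}$ by \eqref{eq:A2}, so Proposition~\ref{prop:onto} gives $x=px'+j$ with $x'\in\cO$ and $j\in J_{d,z}$. Now $px'=x-j\in I_{d+1}$, and $x'\in I_d$ by \eqref{eq:divide}.
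\end{proof}

\begin{remark}
Equation \eqref{eq:divide} is Rezk's identity $I_{d+1}\cap p\cO=pI_d$. Reducing \eqref{eq:A2} modulo $p$ recovers his description of the filtration in characteristic $p$: the map $t_d$ induces an isomorphism
\begin{equation}\label{eq:modp}
 \cO/(p,I_{d+1})\xrightarrow{\ \sim\ }\cO_d/\fm\cO_d,
\end{equation}
semilinear for the $d$th power of the Frobenius automorphism of $k$.
\end{remark}

\section{The universal cokernel from Dwork's congruence}\label{sec:cokernel}

Extend $\varphi$ to a continuous endomorphism of $\cO$ by $\varphi(u_i)=u_i^p$. For $w\in\cO$ we have $\varphi(w)\equiv w^p\pmod p$, and hence $\varphi(w)^{p^j}\equiv w^{p^{j+1}}\pmod{p^{j+1}}$. Applied term by term in \eqref{eq:witt}, this gives the classical congruence of Dwork:
\begin{equation}\label{eq:dwork}
 \Theta_d(x)\equiv\varphi(\Theta_{d-1}(x))\pmod{p^d\cO}\qquad(d\geq1,\ x\in\cO).
\end{equation}

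\begin{proof}[Proof of Theorem~\ref{thm:C}]
Call two matrices over $\cO$ \emph{equivalent} if they differ by invertible factors on the left and right. We argue by induction on $d$. The map $\cT_0$ has matrix $(1)$, so let $d\geq1$.

Choose $y_1,\ldots,y_{r_d}\in\cO$ lifting a $k$-basis of $\cO/(p,I_{d+1})$. They also span its quotient $\cO/(p,I_d)$. By \eqref{eq:modp} and Nakayama's lemma, the $t_d(y_i)$ form a basis of $\cO_d$ and the $t_{d-1}(y_i)$ generate $\cO_{d-1}$. The resulting surjection $\cO^{r_d}\to\cO_{d-1}$ splits and has free kernel. By induction, the matrix $(\Theta_{d-1}(y_iy_j))$ is therefore equivalent to $D\oplus0$, where $D=D_{d-1}$.

Apply $\varphi$ to this equivalence; it fixes $D$ and preserves invertible matrices. By \eqref{eq:dwork}, the matrix $(\Theta_d(y_iy_j))$ of $\cT_d$ is equivalent to one of the form
\[
 \begin{pmatrix}D+p^dA_{11}&p^dA_{12}\\ p^dA_{21}&p^dA_{22}\end{pmatrix}.
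\]
The entries of $p^dD^{-1}$ lie in $p\cO$. So the upper left block is $D$ times the invertible matrix $1+p^dD^{-1}A_{11}$, and column operations replace it by $D$. The diagonal entries of $D$ divide $p^d$, so they clear the two off-diagonal blocks. We are left with $D\oplus p^dN$, where $N$ is a square matrix over $\cO$ of size $r_d-r_{d-1}$.

By Lemma~\ref{lem:euler}, $p^d$ annihilates $\operatorname{coker}\cT_d$, and hence $\operatorname{coker}(p^dN)$. Thus $N$ is surjective, and so invertible. The matrix of $\cT_d$ is therefore equivalent to $D\oplus p^d\operatorname{id}=D_d$.
\end{proof}

\end{document}
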